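\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Sk}{\mathcal S_{2,\infty}}
\newcommand{\T}{\mathcal T}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ov}{\overline}

\title{Kauffman Bracket Skein Module of the Connected Sum of Handlebodies: Structure and Integer Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We split the Kauffman bracket skein module of the connected sum of any two handlebodies into explicit finitely presented summands, and compute it over $\Q[A^{\pm1}]$. When both genera are one or two, we compute it over $\Z[A^{\pm1}]$. This range is sharp for the answer we obtain: as soon as one genus is at least three, the module has elements of every prime additive order, and the handle sliding relations admit no linearly independent generating set.
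\end{abstract}

\maketitle

\section{Introduction}

Skein modules, due to Przytycki \cite{P1} and Turaev \cite{Tu}, extend the polynomial invariants of links to all $3$-manifolds. Let $R=\Z[A^{\pm1}]$ and let $M$ be an oriented $3$-manifold. The \textbf{Kauffman bracket skein module} $\Sk(M)$ is the $R$-module generated by the isotopy classes of unoriented framed links in $M$, the empty link included, subject to
\[L_+=AL_0+A^{-1}L_\infty,\qquad L\sqcup\bigcirc=-(A^2+A^{-2})L.\]
The \textbf{relative} skein module is defined in the same way from tangles with prescribed endpoints on $\partial M$.

Przytycki \cite{P3} proved that over $\Q(A)$ the skein module of a connected sum is the tensor product of those of the summands. Over $R$ the basic case is $H_n\,\#\,H_m$, where $H_n$ is the handlebody of genus $n$; we always assume $n,m\ge1$. It was stated in \cite{P3} that its skein module is $\Sk(H_{n+m})/\mathcal I$, where $\mathcal I$ has one generator for each multicurve that meets the separating disc essentially. Bakshi and Przytycki showed that this is wrong.

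\begin{theorem}\cite{BP}\label{thm:BP}
If $n+m\ge3$, the kernel of $\Sk(H_{n+m})\to\Sk(H_n\,\#\,H_m)$ is strictly larger than $\mathcal I$.
\end{theorem}

Bakshi, L\^e, and Przytycki recently settled the remaining case, in which the kernel does equal $\mathcal I$.

\begin{theorem}\cite{BLP}
Let $S_k$ denote the Chebyshev polynomials of the second kind. Then $\Sk(H_1\,\#\,H_1)$ is the quotient of $R[x_1,x_2,y]$ by the $R[x_1,x_2]$-span of the elements
\[(A^{2k+2}-A^{-2k-2})S_k(y)+(-1)^{k+1}(A^2-A^{-2})S_k(x_1)S_k(x_2),\qquad k\ge1.\]
\end{theorem}

As far as we know, the module has not been computed for any other pair $(n,m)$. Write $M^{(\infty)}$ for a countably infinite direct sum of copies of $M$, and put
\[\E=R^{(\infty)}\oplus\bigoplus_{d\ge1}\big(R/(A^{4d}-1)\big)^{(\infty)}.\]
We split $\Sk(H_n\,\#\,H_m)$ into explicit finitely presented summands (Theorem \ref{thm:split}) and use them to prove the following.
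\begin{enumerate}
\item For all $n,m$, we have $\Sk(H_n\,\#\,H_m)\otimes\Q\cong\E\otimes\Q$ (Theorem \ref{thm:Q}).
\item If $n,m\le2$, then $\Sk(H_n\,\#\,H_m)\cong\E$ (Theorem \ref{thm:low}).
\item If $\max(n,m)\ge3$, then $\Sk(H_n\,\#\,H_m)$ has an element of additive order $p$ for every prime $p$ (Theorem \ref{thm:high}).
\end{enumerate}
Thus the module is isomorphic to $\E$ exactly when $n,m\le2$. This is also exactly when the kernel in Theorem \ref{thm:BP} is free (Corollary \ref{cor:free}). In higher genus, therefore, the statement in \cite{P3} cannot be repaired by any list of independent relations. Torsion annihilated by cyclotomic polynomials is well known in skein modules (see \cite{HP,P2,BD}), but we know of no earlier example of $\Z$-torsion in a Kauffman bracket skein module.

\section{Preliminaries}

Put $q=A^2$, $Q=q^{-2}$, $c=q-q^{-1}$, and $[k]=(q^k-q^{-k})/c$. Let $\phi_d=\Phi_d(A^4)$, where $\Phi_d$ is the $d$-th cyclotomic polynomial. Up to units,
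\[[k]=\prod_{d\mid k,\ d>1}\phi_d,\qquad c[k]=A^{4k}-1.\]
For a prime element $\pi$, the fraction field of $R/\pi$ is denoted by $\kappa(\pi)$. We write $\binom uk_Q$ for the Gaussian binomial coefficient. The $q$-Lucas theorem says that if $\Phi_d(Q)=0$ and $0\le \bar u,\bar k<d$, then
\begin{equation}\label{eq:lucas}
\binom{dU+\bar u}{dK+\bar k}_Q=\binom UK\binom{\bar u}{\bar k}_Q.
\end{equation}

\begin{theorem}\cite{P2,BL,BLP}\label{thm:basic}
\begin{enumerate}
\item For an oriented surface $F$, the (relative) skein module of $F\times I$ is free on the crossingless diagrams in $F$ without trivial components.
\item Attach a $2$-handle to $M$ along $\gamma$, and cut $\gamma$ at two points into arcs $\gamma_1,\gamma_2$. The induced map of skein modules is onto. Its kernel is spanned by the elements $L\cup\gamma_1-L\cup\gamma_2$, where $L$ runs over the relative links ending at these two points.
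\end{enumerate}
\end{theorem}

Let $\T$ be the even Temperley-Lieb category. Its objects are the integers $j\ge0$, and $\T(i,j)$ is the skein module of a box with $2i$ points at the bottom and $2j$ at the top. The cup and the cap at positions $t,t+1$ are $\cup_t$ and $\cap_t$. Reflection of crossingless diagrams gives an anti-involution $f\mapsto f^*$.

\begin{definition}
A \textbf{$\T$-module} is an $R$-linear functor from $\T$ to $R$-modules. For $\T$-modules $X,Y$ put
\[X\otimes_\T Y=\bigoplus_jX(j)\otimes Y(j)\big/(fx\otimes y-x\otimes f^*y),\qquad X_j=X(j)\Big/\sum_t\cup_tX(j-1).\]
The \textbf{standard module} $W_j$ is $\T(j,-)$ modulo the morphisms that factor through smaller objects.
\end{definition}

We have $X\otimes_\T W_j=X_j$. Each $W_j(N)$ carries the symmetric bilinear form $(f,g)\mapsto g^*f\in W_j(j)=R$.

\begin{theorem}\label{thm:TL}
\begin{enumerate}
\item \cite{GL,RS} Over $\Q(A)$ these forms are nondegenerate and the algebras $\T(N,N)$ are semisimple.
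\item \cite{GL}, \cite[Sections 3 and 7]{RS} Work over $\kappa(\pi)$, where $\pi\mid\phi_d$ and $d\ge2$. For $N\ge j\ge1$ the radical of the form is the unique maximal submodule of $W_j(N)$. Put $j^+=j+1$ if $d\mid j+1$, and $j^+=j+d-1$ if $d\mid j$ (allowing $j=0$). In these two cases $\operatorname{rad}W_j(N)$ is zero for $N<j^+$, and is isomorphic to the irreducible quotient of $W_{j^+}(N)$ for $N\ge j^+$.
\item \cite[Theorem A]{Ha} The Jones-Wenzl projector $JW_k$ exists over every commutative $R$-algebra in which all $\binom ks_Q$, $0\le s\le k$, are invertible.
\end{enumerate}
\end{theorem}

\section{Handle Sliding Relations and a Splitting}

View $H_n$ as a thickened disc with $n$ holes. Let $X^n(j)$ be its relative skein module with $2j$ points in a row on a disc $D$ in the side boundary. Then $X^n$ is a $\T$-module. Gluing along $D$ gives
\[X^n\otimes_\T X^m\cong\Sk(H_{n+m}).\]
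Indeed, by moving trivial arcs across the tensor sign, the left side is spanned by pairs of diagrams without trivial arcs. These pairs correspond bijectively to the basis multicurves, placed in minimal position with respect to $D$. The manifold $H_n\,\#\,H_m$ is obtained by attaching a $2$-handle along $\partial D$.

Consider the two tangles in $\T(j,j+1)$ made of $2j$ vertical strands and an arc that joins the first and last top points, passing either over all the strands or under all of them. Each state has coefficient $q^i$ in one tangle and $q^{-i}$ in the other. So their difference is $c\nu_j$ for some $\nu_j\in\T(j,j+1)$. Keeping only the states without a cap, we get, for a suitable order of subtraction,
\begin{equation}\label{eq:nu}
\nu_j=\sum_{t=1}^{2j+1}[j+1-t]\,\cup_t\quad\text{in }W_j(j+1).
\end{equation}
For example, $\nu_0=0$ and $\nu_1=\cup_1-\cup_3$. The counterexample in \cite{BP} is an instance of the relation $c\nu_1=0$. For $j\ge1$, formula \eqref{eq:nu} gives, in $W_j(j)=R$,
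\begin{equation}\label{eq:cap}
\cap_1\nu_j=-[j+1],\qquad \cap_{2j+1}\nu_j=[j+1],\qquad \cap_t\nu_j=0\quad(1<t<2j+1).
\end{equation}

Let $\J$ be the ideal of $\T$ generated by the $\nu_j$. Isotopy gives $\nu_if=(1\otimes f\otimes1)\nu_j$ for $f\in\T(j,i)$. Hence $\J(j,i)=\T(j+1,i)\nu_j$, and in particular $\J(0,i)=0$. Capping off both ends of $\nu_{j+1}$ gives $\pm\nu_j^*$, since the two kinks cancel. Hence $\J^*=\J$. Put
\[J(X,Y)=\operatorname{span}\{x\otimes\nu_jy\}\subset X\otimes_\T Y,\qquad K(X,Y)=(X\otimes_\T Y)/J(X,Y).\]
In Theorem \ref{thm:basic}(2) take $\gamma_1,\gamma_2$ to be the upper and lower halves of $\partial D$, and push them slightly into $H_n$. We obtain
\begin{equation}\label{eq:pres}
\Sk(H_n\,\#\,H_m)=(X^n\otimes_\T X^m)\big/c\,J(X^n,X^m).
\end{equation}

Let $\alpha=(\alpha_1,\dots,\alpha_r)$ be nonnegative integers with sum $2N$, and divide $2N$ points into consecutive \emph{blocks} of these sizes. Let $P_\alpha$ be the quotient of $\T(N,-)$ by the diagrams in which an arc joins two bottom points of one block. The module $(P_\alpha)_j$ is free on the remaining diagrams that have $2j$ through strands and $2j$ top points. Call $\alpha$ \emph{of genus $n$} if $\alpha=(a_1,a_1,\dots,a_n,a_n)$.

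\begin{theorem}\label{thm:split}
We have $X^n\cong\bigoplus_\alpha P_\alpha$, the sum being over all $\alpha$ of genus $n$. Consequently,
\[\Sk(H_n\,\#\,H_m)\cong\bigoplus_{\alpha,\beta}S_{\alpha,\beta},\qquad S_{\alpha,\beta}=(P_\alpha\otimes_\T P_\beta)\big/c\,J(P_\alpha,P_\beta),\]
where $\alpha$ has genus $n$ and $\beta$ has genus $m$. Each $P_\alpha\otimes_\T P_\beta$ is finitely generated and projective.
\end{theorem}

The first assertion is an integral, diagrammatic form of the Peter-Weyl decomposition. Its proof uses the usual commuting elements of the affine Hecke algebra.

\begin{proof}
Say that a skein in a solid torus has degree at most $a$ if it is a combination of tangles meeting a fixed meridian disc at most $a$ times. We first construct a skein $\zeta_a$, with two blocks of $a$ endpoints, which is killed by every cap within a block and which equals $a$ parallel arcs round the hole plus terms of lower degree.

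Work in the skein algebra of $a$-strand tangles in a cylinder with a vertical pole removed. Put $e_i=\cup_i\cap_i$ and $T_i=q+e_i$, which is $A$ times a crossing. Let $\omega_1$ take the first strand once round the pole, with the same handedness as $T_i^2$, and put $\omega_{i+1}=T_i\omega_iT_i$. These elements satisfy the affine Hecke relations. So the $\omega_i$ commute, and symmetric polynomials in them commute with all $T_i$.

Let $z$ be the loop round the pole, which is central. From $\cap_1T_1=-q^{-1}\cap_1$ we get
\[\cap_1(\omega_1+\omega_2)=-q^{-1}(\cap_1\omega_1\cup_1)\cap_1=\epsilon_1z\,\cap_1\]
with $\epsilon_1\in R^\times$. Sliding the cap round the pole gives $\cap_1\omega_1\omega_2=\epsilon_2\cap_1$ with $\epsilon_2\in R^\times$. Adjoin to $R[z]$ a root $\lambda$ of $\lambda^2-\epsilon_1z\lambda+\epsilon_2$, and let $\Omega=\prod_i(\omega_i-\lambda)$. Then $e_1\Omega=0$. Each $e_i$ is conjugate to $e_1$ by a braid, so $e_i\Omega=\Omega e_i=0$ for all $i$.

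Write $\Omega=\Omega_0+\lambda\Omega_1$ with $\Omega_0,\Omega_1$ free of $\lambda$. Then $\Omega_0$ commutes with braids and is killed by all caps and cups. For $k\ge1$, the coefficient of $1$ in $\lambda^k$ has $z$-degree at most $k-2$. Thus $\Omega_0=\omega_1\cdots\omega_a$ plus terms of degree less than $a$. Slide the upper and lower rows of endpoints to two adjacent blocks on the side boundary, so that $\omega_1$ becomes the crossingless arc round the hole. Then $\omega_1\cdots\omega_a$ becomes $a$ parallel arcs, up to a unit and a braid on one block. Removing the unit and the braid from $\Omega_0$ gives $\zeta_a$.

Now regard $H_n$ as a ball with $n$ handles, and place $\zeta_{a_i}$ in the $i$-th handle. This defines a map $P_\alpha\to X^n$. It sends each basis diagram to the corresponding diagram with $a_i$ parallel strands in the $i$-th handle, plus terms of lower total degree. The latter diagrams, over all $\alpha$, are exactly the basis of $X^n$. So $\bigoplus P_\alpha\to X^n$ is unitriangular, hence an isomorphism, and \eqref{eq:pres} gives the splitting. Finally, $P_\alpha\otimes_\T P_\beta$ is a summand of a free module, and it is finitely generated because $(P_\alpha)_j=0$ for large $j$.
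\end{proof}

\section{The Skein Module over $\Q[A^{\pm1}]$}

\begin{theorem}\label{thm:Q}
For all $n,m\ge1$, the $\Q[A^{\pm1}]$-modules $\Sk(H_n\,\#\,H_m)\otimes\Q$ and $\E\otimes\Q$ are isomorphic.
\end{theorem}

Let $X=P_\alpha$, $Y=P_\beta$, and $K=K(X,Y)$. Filter $K$ by the submodules $K_j$ spanned by the images of $X(i)\otimes Y(i)$ for $i\le j$. For $j\ge1$ put $\ov X_j=X\otimes_\T(W_j/\J W_j)$. By \eqref{eq:nu} and \eqref{eq:cap},
\begin{equation}\label{eq:bar}
\ov X_j=\operatorname{coker}\big(\partial:X_{j+1}/[j+1]\to X_j/[j+1]\big),\qquad \partial=\sum_t[j+1-t]\,\cap_t.
\end{equation}
Since $\J^*=\J$, there is a natural surjection
\begin{equation}\label{eq:gr}
\ov X_j\otimes\ov Y_j\longrightarrow K_j/K_{j-1}.
\end{equation}
In particular, $K/K_0$ is killed by a product of quantum integers.

Let $\Gamma$ be the Gram matrix of $W_0(N)$ in its diagram basis. For $x\in X(N)$ and $y\in Y(N)$ put
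\[\rho(x\otimes y)=\sum_{e,f}(\Gamma^{-1})_{ef}\,e^*x\otimes f^*y\ \in\ X(0)\otimes Y(0)\otimes\Q(A).\]
This is well defined on $X\otimes_\T Y$, because $g$ and $g^*$ are adjoint for the forms. It kills $J(X,Y)$, because $\J(j,0)=0$. It is the identity on $X(0)\otimes Y(0)$. (It is the map behind the formula of \cite{P3} over $\Q(A)$.) Hence $K_0=X(0)\otimes Y(0)$ is free, and the kernel of $\rho$ on $K$ is the torsion submodule.

\begin{lemma}\label{lem:ht1}
After localisation at any prime element $\pi$ of $R$, the maps \eqref{eq:gr} are isomorphisms and $K/K_0$ is killed by $\pi$.
\end{lemma}

\begin{proof}
Everything vanishes unless $\pi\mid\phi_d$ for some $d\ge2$. In that case $[k]$ is a uniformiser if $d\mid k$, and a unit otherwise. Let $L_j$ be the localisation of $W_j/\J W_j$ for $j\ge1$. It vanishes unless $d\mid j+1$.

If $d\mid j+1$, then $L_j$ is the quotient of $W_j\otimes\kappa(\pi)$ by the submodule generated by $\nu_j$. This submodule lies in the radical by \eqref{eq:cap}, and it is nonzero at each $N>j$ by \eqref{eq:nu}. By Theorem \ref{thm:TL}(2) it equals the radical. So the form on $L_j$ is nondegenerate.

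Let $\ov\T$ be the localisation of $\T$ modulo $\J$ and the morphisms that factor through $0$. It acts on every $L_j$. For $X=\T(a,-)$ and $Y=\T(b,-)$ we have $(K/K_0)_{(\pi)}=\ov\T(b,a)$. Here $K_{j-1}$ acts as zero on $L_j$, and the composite
\[L_j(a)\otimes L_j(b)\twoheadrightarrow (K_j/K_{j-1})_{(\pi)}\to\operatorname{Hom}(L_j(b),L_j(a))\]
is the isomorphism given by the form. By triangularity, the action is an isomorphism of bimodules $\ov\T\cong\bigoplus_jL_j\otimes_{\kappa(\pi)}L_j$. For general $X$ and $Y$ this gives
\[(K/K_0)_{(\pi)}=X\otimes_\T\ov\T\otimes_\T Y\cong\bigoplus_j(\ov X_j\otimes\ov Y_j)_{(\pi)}.\]
This module is killed by $\pi$. Comparing lengths shows that the surjections \eqref{eq:gr} are injective at $\pi$.
\end{proof}

The next lemma supplies the infinite multiplicities. Its summands occur for all $n,m$, since blocks may be empty.

\begin{lemma}\label{lem:tori}
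Let $\alpha=(a,a)$, $\beta=(b,b)$, and $N=\min(a,b)$. Then $K$ has rank $1$ and $J(X,Y)$ has rank $N$. If $\pi\mid\phi_d$ with $d\ge2$, the torsion of $K_{(\pi)}$ has length $\lfloor(N+1)/d\rfloor$ or one less.
\end{lemma}

\begin{proof}
Here $X_j=R$ for $0\le j\le a$, and $X_j=0$ otherwise. So $K_0=R$, and $X\otimes_\T Y$ has rank $N+1$ by semisimplicity over $\Q(A)$. Only the middle cap acts nontrivially on $X_{j+1}$, and its coefficient in $\partial$ is $0$. Thus $\ov X_j=R/[j+1]$ for $1\le j\le a$. By Lemma \ref{lem:ht1}, $(K/K_0)_{(\pi)}$ has length $\lfloor(N+1)/d\rfloor$, while $(\rho(K)/K_0)_{(\pi)}$ has length at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
The torsion of $K$ embeds in $K/K_0$. By Lemma \ref{lem:ht1}, the elementary divisors of $J(X,Y)\subset X\otimes_\T Y$ over the principal ideal domain $\Q[A^{\pm1}]$ are squarefree products of cyclotomic polynomials prime to $c$. Multiplying them by $c$, we see that $S_{\alpha,\beta}\otimes\Q$ is a finite direct sum of copies of $\Q[A^{\pm1}]$ and of modules $\Q[A^{\pm1}]/\Phi_k(A)$.

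Every $\Phi_k(A)$ divides $c$ or some $\phi_d$ with $d\ge2$. So by Lemma \ref{lem:tori} each of these modules occurs infinitely often in $\bigoplus S_{\alpha,\beta}\otimes\Q$. The same description applies to $\E\otimes\Q$.
\end{proof}

\section{Handlebodies of Genus at Most Two}

\begin{theorem}\label{thm:low}
If $n,m\in\{1,2\}$, then $\Sk(H_n\,\#\,H_m)\cong\E$ as $R$-modules.
\end{theorem}

Until the proof of the theorem at the end of this section, all modules are localised at a maximal ideal $\m$ of $R$. The field $R/\m$ is finite, say of characteristic $p$. Call $d\ge2$ a \emph{level} if $\phi_d\in\m$. The levels are $d_i=\ell p^{i-1}$ for $i\ge1$, where $\ell$ is the least $k\geq 2$ with $[k]\in\m$. Put $d_0=1$. Up to a unit, $[k]$ equals $[d_i]$ for the largest $d_i$ dividing $k$.

Call a finitely generated module \emph{diagonal} if it is a direct sum of modules $R_\m$ and $R_\m/[d_i]$. Tensor products of diagonal modules are diagonal, and so are direct summands, by the Krull-Schmidt-Azumaya theorem. A diagonal module has no nonzero finite submodule. On the other hand, a finitely generated module that vanishes at every prime element of $R_\m$ is finite. We also use that, over a local ring, two matrices of the same size with isomorphic cokernels are equivalent.

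\begin{lemma}\label{lem:alg}
Let $M$ be finitely generated and killed by a product of quantum integers. Each of the following conditions implies that $M$ is diagonal.
\begin{enumerate}
\item For all $i\ge1$ and all primes $\pi\mid\phi_{d_i}$ of $R_\m$, the module $[d_{i-1}]M$ can be generated by $\dim M\otimes\kappa(\pi)$ elements.
\item Each $M_{(\pi)}$ is killed by $\pi$, and $M$ has a finite filtration with diagonal quotients.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $M_i=[d_{i-1}]M$. By hypothesis $M_i=0$ for large $i$. Choose a minimal presentation $M_i=R_\m^s/B$. For each $\pi\mid\phi_{d_i}$ we have $s\le\dim M_i\otimes\kappa(\pi)$, so $B\subset\pi R_\m^s$. Thus $B=\phi_{d_i}B'$, and $R_\m^s/B'\cong M_{i+1}$. By descending induction on $i$, the submodule $B$ has a diagonal form with entries $[d_k]/[d_{i-1}]$, $k\ge i$. Now take $i=1$.

(2) By induction, assume that $M'\subset M$ and $M''=M/M'$ are diagonal. The map $M'/[d]M'\to M/[d]M$ is injective at every $\pi$, and its source is diagonal, so it is injective. Hence
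\[0\to[d]M'\to[d]M\to[d]M''\to0\]
is exact. Condition (1) holds for $M'$ and $M''$, and the dimensions in it are additive. So it holds for $M$.
\end{proof}

Let $X=P_{(a,a,b,b)}$. Genus one is the case $b=0$. A basis diagram of $X_j$ is determined by the number $a-u$ of arcs between the first two blocks and the number $b-v$ of arcs between the last two. We denote it by $\langle u,v\rangle$. The ranges are
\[0\le u\le a,\qquad 0\le v\le b,\qquad |u-v|\le j\le u+v.\]

Put $h=j+1$. In $\langle u,v\rangle\in X_h$, adjacent through strands lie in different blocks only at the positions $t=u$ (when $v<h$), $t=h+u-v$, and $t=2h-v$ (when $u<h$). Hence
\[\partial\langle u,v\rangle=[v-u]\langle u,v\rangle+\mathbf 1_{v<h}[h-u]\langle u-1,v\rangle-\mathbf 1_{u<h}[h-v]\langle u,v-1\rangle.\]
Modulo $[h]$ we have $[h-k]=-\epsilon[k]$, where $\epsilon=q^h$ and $\epsilon^2=1$. After rescaling $\langle u,v\rangle$ by $(-\epsilon)^{u+v}$, the relations of $\ov X_j$ become
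\begin{equation}\label{eq:three}
[u-v]\langle u,v\rangle-\mathbf 1_{v<h}[u]\langle u-1,v\rangle+\mathbf 1_{u<h}[v]\langle u,v-1\rangle=0.
\end{equation}
When $|u-v|=h$, the first term is absent and its coefficient is zero.

Let $\Delta_s(a,b)$ be the set of $(u,v)$ with $0\le u\le a$, $0\le v\le b$, and $u+v\ge s$. Define
\begin{gather*}
(\Lambda f)(u,v)=[u-v]f(u,v)-[u]f(u-1,v)+[v]f(u,v-1),\\
f_{k,l}(u,v)=q^{uv}\binom uk_Q\binom vl_Q.
\end{gather*}
The identity $[u]\binom{u-1}k_Q=q^k[u-k]\binom uk_Q$ gives
\begin{equation}\label{eq:eigen}
\Lambda f_{k,l}=q^{k+l-u-v}[k-l]\,f_{k,l}.
\end{equation}

\begin{lemma}\label{lem:diag}
For $X=P_{(a,a,b,b)}$, every $\ov X_j$ is diagonal.
\end{lemma}

\begin{proof}
Since $[h]=0$, the relations \eqref{eq:three} separate into four quadrants, according to whether $u<h$ and whether $v<h$. In the quadrant $u,v\ge h$ they are already diagonal.

Suppose $u\ge h>v$. Fix $v$ and put $s=u-h$. Up to the unit $\epsilon$, the relation matrix is the transpose of the operator
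\[g\mapsto[s-v]g(s)-[s]g(s-1)\]
on functions of $0\le s\le\min(a-h,v)$. (If $s=v$ occurs, we have added a generator that appears in no relation, which does no harm.) This operator sends $g_k=q^{sv}\binom sk_Q$ to $q^{k-s}[k-v]g_k$, and the $g_k$ form a basis. So this part is diagonal. The quadrant $v\ge h>u$ is symmetric.

In the last quadrant we may assume $a,b<h$. The relation matrix is then the transpose of $\Lambda$, mapping functions on $\Delta_{h-1}(a,b)$ to the module $V$ of functions on $\Delta_h(a,b)$. It suffices to show that $C=V/(\operatorname{im}\Lambda+[h]V)$ is diagonal, and we check Lemma \ref{lem:alg}(1).

Let $d=d_i$ and $\pi\mid\phi_d$. If $d\nmid h$, then $[d_{i-1}]C=0$. So let $d\mid h$, and let $E\subset V$ be spanned by the $q^{-u-v}f_{k,l}$ with $d\nmid k-l$. The $f_{k,l}$ span all functions on a finite set. By \eqref{eq:eigen}, $[d_{i-1}]C$ is a quotient of $V/E$, and $C\otimes\kappa(\pi)=(V/E)\otimes\kappa(\pi)$. It therefore suffices to show that $V/(E+\pi V)$ is free over $R_\m/\pi$.

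Divide by the unit function $q^{uv-u-v}$, and write $u=dU+\bar u$, $v=dV'+\bar v$. By \eqref{eq:lucas}, modulo $\pi$ the module $E$ is a direct sum over the cells $(U,V')$. On each cell it is spanned by the products $\binom{\bar u}k_Q\binom{\bar v}l_Q$ with $0\le k,l<d$ and $k\ne l$.

If $U+V'\ge h/d$, the cell meets $\Delta_h(a,b)$ in a rectangle with a corner at $\bar u=\bar v=0$, or not at all. The quotient is then free on the nonzero products with $k=l$. If $U+V'<h/d$, the intersection lies in $\{\bar u+\bar v\ge d\}$. There the function
\[\binom{\bar u}k_Q\mathbf 1_{\bar v=0}=\sum_l(-1)^lQ^{l(l-1)/2}\binom{\bar u}k_Q\binom{\bar v}l_Q\]
vanishes. So the product with $l=k$ lies in the span of the others, and the quotient is zero.
\end{proof}

Now let $X$ and $Y$ both be of this form. By Lemmas \ref{lem:ht1} and \ref{lem:diag}, the kernels of \eqref{eq:gr} are finite submodules of diagonal modules, so they vanish. Lemma \ref{lem:alg}(2) then shows that
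\begin{equation}\label{eq:quot}
K/K_0\ \text{is diagonal.}
\end{equation}
To pass from $K/K_0$ to $K$ we need two more lemmas.

\begin{lemma}\label{lem:rank}
Let $Q$ be a nonzero element of a finite field of characteristic $p$, and let $\ell\ge2$ be least with $1+Q+\dots+Q^{\ell-1}=0$. Let $d=1$ or $d=\ell p^i$, and let $a,b\le d-1$. Then the functions $\psi_k=\binom uk_Q\binom vk_Q$ on $\Delta_{d-1}(a,b)$ span a space of dimension at least $r=a+b-d+2$.
\end{lemma}

\begin{proof}
We use induction on $d$, for all $Q$ at once. We may assume $r\ge1$ and $d=\ell d'$. For $0\le s<\ell$ put $a_s=\lfloor(a-s)/\ell\rfloor$ and $b_s=\lfloor(b-s)/\ell\rfloor$. Then $a_0+b_0\ge d'-1$.

If $a_0+b_0=d'-1$, then $r-1\le b-\ell b_0$, so $\binom bk_Q\ne0$ for $k<r$ by \eqref{eq:lucas}. The row $v=b$ contains $r$ consecutive values of $u$. On these, the matrix of the $\binom uk_Q$ with $k<r$ has determinant a power of $Q$, by Pascal's rule. This settles the case.

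Suppose $a_0+b_0\ge d'$. By induction, with $Q=1$, there is a set $I_s$ of at least $a_s+b_s-d'+2$ indices $k$ such that the functions $\binom Uk\binom Vk$ are independent on $\Delta_{d'-1}(a_s,b_s)$. These bounds add up to $r$. We claim that the $\psi_{\ell k+s}$ with $k\in I_s$ are independent.

Take a nontrivial relation, and let $s$ be the least residue occurring in it. For each $(U,V)\in\Delta_{d'-1}(a_s,b_s)$ there is a point $(\ell U+\bar u,\ell V+\bar v)$ of $\Delta_{d-1}(a,b)$ with $\min(\bar u,\bar v)=s$. Indeed, if $U+V\ge d'$, take $(\bar u,\bar v)=(s,s)$. Otherwise $U<a_0$ or $V<b_0$, and we take $(\ell-1,s)$ or $(s,\ell-1)$. At this point the terms with larger residue vanish, by \eqref{eq:lucas}, and $\psi_{\ell k+s}$ is $\binom Uk\binom Vk$ times a nonzero scalar independent of $k$. This contradicts the choice of $I_s$.
\end{proof}

Let $d$ be a level. For $0<s<d$ the ratio $[d-s]/[s]$ is a unit, so $JW_{d-1}$ exists over $R_\m$. Bend it into an element $\eta\in\T(0,d-1)$, and put
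\[\N_d(X)=\eta^*X(d-1)\subset X(0).\]
This submodule contains every skein in which a copy of $JW_{d-1}$ appears. Larger projectors absorb smaller ones, so $\N_d(X)$ decreases as the level $d$ grows.

Let $\pi\mid\phi_d$. Closing one strand of $JW_{d-1}$ produces the factor $-[d]/[d-1]$, so all caps kill $\eta$ modulo $\pi$. It follows that $\N_d(X)\subset\m X(0)$ for large $d$. By Theorem \ref{thm:TL}(2) it also follows that $\eta$ generates the radical of $W_0\otimes\kappa(\pi)$.

\begin{lemma}\label{lem:neg}
For $X=P_{(a,a,b,b)}$, the image of $\N_d(X)$ in $X(0)/\m X(0)$ has dimension at least that of its image in $X(0)\otimes\kappa(\pi)$.
\end{lemma}

\begin{proof}
If $\max(a,b)\ge d-1$, then $JW_{d-1}$ can be inserted in a block without changing any element, so $\N_d(X)=X(0)$. Suppose $a,b\le d-2$. Since $\nu_{d-1}\eta\in\J(0,d)=0$, the map $\eta^*$ induces
\[\tau:\ov X_{d-1}/\pi\to X(0)/\pi.\]
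Over $\kappa(\pi)$ the coefficients $[v]$ in \eqref{eq:three} are nonzero, so the source is spanned by the $\langle u,b\rangle$. Hence the rank of $\tau$ is at most $\max(a+b-d+2,0)$.

Embed $X$ in $X^+=P_{(d-1,d-1,d-1,d-1)}$ by adding arcs between the first two blocks and between the last two. This preserves the labels $\langle u,v\rangle$. The corresponding map $\tau^+$ is onto the free module $X^+(0)/\pi$ of rank $d$, and its source has rank at most $d$ by the same argument. So its kernel is torsion over $R_\m/\pi$. By \eqref{eq:eigen}, each $f_{k,k}$ is a linear functional on the source, and it must therefore factor through $\tau^+$. Thus the rank of $\tau$ modulo $\m$ is at least the rank modulo $\m$ of the $f_{k,k}$ on $\Delta_{d-1}(a,b)$. Lemma \ref{lem:rank} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:K}
If $\alpha$ and $\beta$ have genus at most two, then $K=K(P_\alpha,P_\beta)$ is diagonal.
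\end{lemma}

\begin{proof}
Choose a basis $x_i$ of $X(0)$ adapted to the flag formed by the $\N_d(X)$ modulo $\m$. Thus each $x_i$ has a label, which is $1$ or a level, and the $x_i$ with label at least $d$ lie in $\N_d(X)$ and give a basis of its image modulo $\m$. By Lemma \ref{lem:neg} they also span its image over $\kappa(\pi)$, for each $\pi\mid\phi_d$. Choose a basis $y_k$ of $Y(0)$ in the same way.

Let $e=e_{ik}$ be the smaller of the labels of $x_i$ and $y_k$. If $e=1$, put $g_{ik}=x_i\otimes y_k$. Otherwise write $x_i=\eta^*x$ and $y_k=\eta^*y$ at level $e$, and put
\[g_{ik}=x\otimes(JW_{e-1}\otimes JW_{e-1})y\in K_{e-1}.\]
The idempotent here projects $W_0(e-1)$ onto the line through $\eta$, and $\eta^*\eta=\pm[e]$. Hence $\rho(g_{ik})=\pm x_i\otimes y_k/[e]$. So the $g_{ik}$ are a basis of a free submodule $G\subset K$ on which $\rho$ is injective.

By Lemma \ref{lem:ht1}, $[e](K_{e-1}/K_0)$ vanishes at every prime element, and so it is zero by \eqref{eq:quot}. Therefore $[e]g_{ik}=\pm x_i\otimes y_k$, and $K_0\subset G$.

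We claim that $\rho(K)=\rho(G)$. As $\rho(G)$ is a free lattice, it suffices to check this at each prime element $\pi$. It is clear unless $\pi\mid\phi_d$ for a level $d$. Lemma \ref{lem:ht1}, applied to the identity in $\T(N,N)$, shows that $\pi\Gamma^{-1}$ is integral at $\pi$. Its reduction is annihilated by $\Gamma$ on both sides, so it lies in $\operatorname{rad}W_0(N)\otimes\operatorname{rad}W_0(N)$. Since $\eta$ generates this radical, at $\pi$ we have
\[\rho(K)\subset K_0+\pi^{-1}\N_d(X)\otimes\N_d(Y)\subset\rho(G).\]
This proves the claim. Hence $K=G\oplus\ker\rho$. As $K_0\subset G$, the module $\ker\rho$ is a summand of $K/K_0$, and it is diagonal by \eqref{eq:quot}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Write $S=\bigoplus S_{\alpha,\beta}$. By Lemma \ref{lem:K}, at each $\m$ the inclusion $J(P_\alpha,P_\beta)\subset P_\alpha\otimes_\T P_\beta$ has a diagonal form with entries $[d_i]$, $i\ge0$. So $S_{\alpha,\beta}$ is locally a sum of copies of $R$ and of modules $R/(A^{4d}-1)$.

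Consider the endomorphisms of $S_{\alpha,\beta}$ that factor through finite sums of these cyclic modules. They form an $R$-submodule of the endomorphism ring. It contains the identity after localisation at every $\m$, so it contains the identity. Hence $S$ is a direct summand of $\E$.

Conversely, let $M=R/(A^{4d}-1)$ and fix $\m$. Then $M_\m=R_\m/c[d_i]$ for some $i\ge0$. In the summands of Lemma \ref{lem:tori}, the number of diagonal entries equal to $[d_i]$ is $N/d_i-N/d_{i+1}+O(1)$, which is positive for large $N$. So there are infinitely many pairs $(\alpha,\beta)$ admitting maps $M\to S_{\alpha,\beta}\to M$ whose composite is invertible at $\m$.

The ring $R$ has countably many maximal ideals. We may therefore choose distinct pairs for distinct $\m$, all outside any given finite set. Finitely many of the composites generate the unit ideal of $\operatorname{End}M$, so $M$ is a summand of the sum of the corresponding $S_{\alpha,\beta}$. Also, $S_{(0,0),(b,b)}=R$ for all $b$. Using disjoint finite sets of pairs for the successive summands of $\E$, we find that $\E$ is a direct summand of $S$.

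We finish with the Eilenberg swindle. Since $\E\cong\E^{(\infty)}$, the first fact gives $S\oplus\E\cong\E$, and the second gives $S\oplus\E\cong S$.
\end{proof}

\section{Integer Torsion in Higher Genus}

\begin{theorem}\label{thm:high}
Suppose $\max(n,m)\ge3$. Let $p$ be any prime, and let $\m$ be a maximal ideal of $R$ containing $p$ and $A^4+1$. Then $\Sk(H_n\,\#\,H_m)$ contains a submodule isomorphic to the finite field $R/\m$.
\end{theorem}

Localise at $\m$, and put $d=2p$ and $\delta=[2]$. The levels are $2,2p,2p^2,\dots$, and $[d]=\delta\phi_d$ up to a unit. The ring $\mathcal O=R_\m/\phi_d$ is a discrete valuation ring of characteristic zero, in which $\delta$ is neither zero nor a unit. Let
\[X=P_\alpha,\qquad \alpha=(d-2,\,d-2,\,d-2,\,d-2,\,2,\,2).\]
This $\alpha$ has genus three, and all its blocks are even.

\begin{lemma}\label{lem:u}
Over $\mathcal O$, the map $\partial:X_d\to X_{d-1}$ is injective, and there is $u\in X_d\setminus\m X_d$ with $\partial u\in\delta^2X_{d-1}$.
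\end{lemma}

\begin{proof}
\emph{Injectivity.} For a composition $\beta$ of $2N$, reflection identifies $(P_\beta)_j$ with a quotient of $W_j(N)$. The map $\partial$ is induced by
\[W_d(N)\to W_{d-1}(N),\qquad w\mapsto w\nu_{d-1}.\]
Work over the fraction field of $\mathcal O$, with $N\ge d$. As in Lemma \ref{lem:ht1}, the image of this map is irreducible, so its kernel is $\operatorname{rad}W_d(N)$. For $\alpha$ we have $N=2d-2<d^+=2d-1$, and the radical is zero. Jones-Wenzl projectors on the blocks of $\alpha$ exist over this field, and they make $\partial$ on $X$ a direct summand of this injective map.

\emph{A vector in a larger module.} For $N=2d-1$ the radical is isomorphic to $W_{2d-1}(2d-1)$. So it is a line, killed by all caps. Let $\xi$ be a generator of this line over $\mathcal O$ which is nonzero modulo $\m$. Put
\[\alpha'=(d-1,d-1,d-2,d-2,2,2),\qquad \alpha''=(2d-2,d-2,d-2,2,2),\]
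and let $X'=P_{\alpha'}$ and $X''=P_{\alpha''}$. Adding an arc between the first two blocks embeds $X$ in $X'$, with quotient $X''$. The image $u'$ of $\xi$ in $X'_d$ satisfies $\partial u'=0$. We claim that $u'$ is nonzero modulo $\m$, and that its image in $X''_d$ is divisible by $\delta$.

To see this we use the tensor representation, as in \cite{FK}. Let $V$ be free on $v_0,v_1$. Represent the cup by $v_0v_1-qv_1v_0$, and the cap by $v_0v_1\mapsto-q^{-1}$, $v_1v_0\mapsto1$, $v_iv_i\mapsto0$. Let $\Sigma^a$ be $V^{\otimes a}$ modulo the images of all cups. It is free on the words $v_0^{a-s}v_1^s$. Evaluation on $v_0^{\otimes2d}$ gives a map
\[(P_\beta)_d\to\bigotimes_i\Sigma^{\beta_i}.\]
The lexicographically largest exponent $(s_1,s_2,\dots)$ in the image of a basis diagram counts the left ends of its arcs in each block. This exponent determines the diagram, and it occurs with a unit coefficient. So the map is split injective.

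The image of $\xi$ in $V^{\otimes(4d-2)}$ is killed by all caps and is nonzero modulo $\m$. It is therefore a unit times $\sum_wq^{-\operatorname{inv}(w)}w$. Here $w$ runs over the words with $d-1$ letters $v_1$, and $\operatorname{inv}(w)$ counts the pairs in which a $v_1$ precedes a $v_0$. In $\bigotimes\Sigma^{\beta_i}$ its coefficient at $(s_1,s_2,\dots)$, where $\sum s_i=d-1$, is a unit times $\prod_i\binom{\beta_i}{s_i}_Q$. For $\beta=\alpha'$, the coefficient at $(d-1,0,\dots,0)$ is a unit. For $\beta=\alpha''$, every $\beta_i$ is even and some $s_i$ is odd, so every coefficient is divisible by $\delta$, by \eqref{eq:lucas}. This proves the claim.

We can thus write $u'=u_0+\delta w'$ with $u_0\in X_d\setminus\m X_d$ and $w'\in X'_d$. Then $\partial u_0=-\delta\,\partial w'$. Since $X''_{d-1}$ is free, it follows that $\partial w'\in X_{d-1}$.

\emph{Correction modulo $\delta$.} Modulo $\delta$ we have $\partial=\pm\theta$, where
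\[\theta=\sum_{t\ \mathrm{odd}}(-1)^{(t-1)/2}\,\cap_t.\]
This formula defines maps $X'_{j+1}\to X'_j$ modulo $\delta$ for all $j$, and $\theta^2=0$ because the terms cancel in pairs. (It is the differential of the known complex of standard modules at loop value zero; see \cite{LS}.) So $\partial w'$ is a $\theta$-cycle in $X_{d-1}/\delta$. We show that every such cycle is a boundary in $X/\delta$.

Call a basis diagram even or odd according to the parity of the number $e$ of through strands to the left of its first arc. Since all blocks of $\alpha$ are even, the bottom points $t,t+1$ with $t$ odd lie in one block.

Let $B$ be an even diagram of $X_{d-1}$. Its first arc starts at the odd position $e+1$, so it encloses other arcs. Cutting it into two through strands gives an odd diagram $\tilde B$ of $X_d$, and $\theta\tilde B=\pm B+(\text{odd diagrams})$. So every cycle is homologous to a combination of odd diagrams.

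If $B$ is odd, then $\theta B=\pm\cap_eB+(\text{odd diagrams})$. Here $\cap_eB$ is an even basis diagram, and it determines $B$. So a cycle made of odd diagrams is zero.

Thus $\partial w'\equiv\partial w$ modulo $\delta$ for some $w\in X_d$. The vector $u=u_0+\delta w$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
We may assume $n\ge3$. Let $Y=P_{(d-1,d-1)}$ and $K=K(X,Y)$. Multiplication by $c$ embeds $K$ in $S_{\alpha,(d-1,d-1)}$, which is a summand of the skein module by Theorem \ref{thm:split}. So it suffices to show that $K_\m$ has a nonzero finite submodule. Suppose that it has none. Then neither does $M=(K/K_0)_\m$, because $K_0$ is free and $\operatorname{Ext}^1(R/\m,R)=0$.

We have $K=K_{d-1}$, and $\ov Y_{d-1}$ is cyclic. The surjection $Y\to W_{d-1}$ induces a map $K\to\ov X_{d-1}$ that kills $K_{d-2}$. Together with \eqref{eq:gr}, this gives $M/M'\cong\ov X_{d-1}$, where $M'=(K_{d-2}/K_0)_\m$.

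The only level below $d$ is $2$. So $M'$ vanishes at every prime element other than $\delta$, while $\delta M$ vanishes at $\delta$ by Lemma \ref{lem:ht1}. Hence $\delta M\cap M'$ is finite, and so it is zero. Therefore $\delta\ov X_{d-1}\cong\delta M$ has no nonzero finite submodule. As it is killed by $\phi_d$, it has no $p$-torsion.

Write $\partial u=\delta^2t$ over $\mathcal O$, as in Lemma \ref{lem:u}, and lift $t$ to an element $\tilde t$ of $\ov X_{d-1}$. The cokernel of $\partial$ over $\mathcal O$ is $\ov X_{d-1}/\phi_d$, and the class of $t$ in it is torsion. So $p^k\tilde t\in\phi_d\ov X_{d-1}$ for some $k$. Then $p^k\delta\tilde t=0$, and hence $\delta\tilde t=0$. This means that $\delta t=\partial u_1$ over $\mathcal O$ for some $u_1\in X_d$. Since $\partial$ is injective, $u=\delta u_1\in\m X_d$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:free}
The kernel of $\Sk(H_{n+m})\to\Sk(H_n\,\#\,H_m)$ is a free $R$-module if and only if $n,m\le2$.
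\end{corollary}

\begin{proof}
If $n,m\le2$, the quotient $\E$ has projective dimension one. So the kernel is projective. It is not finitely generated, hence it is free \cite{Ba}. If $\max(n,m)\ge3$, the Koszul resolution of $R/\m$ and Theorem \ref{thm:high} give
\[\operatorname{Tor}_2^R\big(R/\m,\Sk(H_n\,\#\,H_m)\big)\cong\operatorname{Hom}_R\big(R/\m,\Sk(H_n\,\#\,H_m)\big)\ne0.\]
So the kernel is not even flat.
\end{proof}

\section{Future Directions}

For $\max(n,m)\ge3$ we have described $\Sk(H_n\,\#\,H_m)$ over $\Z[A^{\pm1}]$ by explicit finite presentations of its summands, but we have not classified its $\Z$-torsion. We do not know whether there are elements of order $p^2$, or which maximal ideals other than those in Theorem \ref{thm:high} occur. It would also be interesting to know whether this torsion survives in a closed manifold, such as a connected sum of copies of $S^1\times S^2$.

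\end{document}
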